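\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Mixed spectrum: an elementary proof]{An elementary proof of mixed spectrum for square Fibonacci Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fillman, Takahashi, and Yessen showed that, for an open set of parameters, the spectrum of the square tridiagonal Fibonacci Hamiltonian contains an interval and is a Cantor set in another energy window. We give a short proof that works directly with the trace recursion. It needs no hyperbolicity of the trace map, no invariant manifolds, no thickness estimates, and no Gap Lemma, and it places the parameters near an explicit curve. We also recover in full their two companion theorems, on the mixed density of states measure and on the continuum model.
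\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to explain by elementary means why a separable two-dimensional Fibonacci operator can have an interval in one part of its spectrum and a Cantor set in another. This was discovered by Fillman, Takahashi, and Yessen \cite{FTY}. Their guiding idea, which we keep, is to make the Fricke--Vogt invariant small at one end of the one-dimensional spectrum and large at the other. They draw conclusions from the size of the invariant through the hyperbolic theory of the trace map. We replace that theory by two inductions on the trace recursion and a nested intervals argument.

\subsection{Models and main results}

Let $\alpha=(\sqrt5-1)/2$ and $\omega_n=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)$. For $\lambda=(p,q)\in\R^2$ with $p\ne0$, put $(p_n,q_n)=(1,0)$ if $\omega_n=0$ and $(p_n,q_n)=(p,q)$ if $\omega_n=1$. The tridiagonal Fibonacci Hamiltonian acts on $\ell^2(\Z)$ by
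\begin{equation}\label{eq:H}
(H_\lambda\psi)_n=p_{n+1}\psi_{n+1}+p_n\psi_{n-1}+q_n\psi_n .
\end{equation}
Neither its spectrum $\Sigma_\lambda$ nor its density of states measure $dk_\lambda$ depends on $\theta$, so we take $\theta=0$. The square Hamiltonian $H_{\lambda_1}\otimes I+I\otimes H_{\lambda_2}$ has spectrum and density of states measure
\[
\Sigma^2_{(\lambda_1,\lambda_2)}=\Sigma_{\lambda_1}+\Sigma_{\lambda_2},
\qquad
dk^2_{(\lambda_1,\lambda_2)}=dk_{\lambda_1}*dk_{\lambda_2};
\]
see \cite[Appendix~A]{DGS}. In the Schr\"odinger case $p=1$, the set $\Sigma_\lambda+\Sigma_\lambda$ is an interval at weak coupling \cite{DG11} and a Cantor set at strong coupling \cite{DEGT}.

Following \cite{FTY}, we call $A\subset\R$ \emph{interval-Cantor mixed} if it contains a nondegenerate interval and $A\cap[a,b]$ is a Cantor set for some points $a<b$ of $A$. Set
\[
\lambda_*(p)=\bigl(p,\,(1-p^2)p^{-\alpha}\bigr),\qquad 0<p<1 .
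\]
The main theorem is \cite[Theorem~1.2]{FTY}, with the location of the parameters made explicit.

\begin{thm}\label{thm:main}
For every sufficiently small $p_*>0$, the point $\lambda_*(p_*)$ has an open neighborhood $\U$ such that $\Sigma^2_{(\lambda_1,\lambda_2)}$ is interval-Cantor mixed for all $\lambda_1,\lambda_2\in\U$.
\end{thm}

\begin{rem}
The proof in \cite{FTY} rests on hyperbolicity of the trace map \cite{Cas,DG09,Can}, its center-stable lamination \cite{Y14}, a transversality theorem extending \cite{DGY}, the thickness and dimension asymptotics of \cite{DG11,DEGT}, and Newhouse's Gap Lemma. None of these is used here, and we do not reprove the transversality theorem. Our proof occupies Sections~\ref{sec:back} and~\ref{sec:main}. It imports two basic facts: the spectrum is the set of energies with bounded traces, and it has no isolated points.
\end{rem}

The next statement is \cite[Theorem~1.4]{FTY}. It was originally obtained by adapting the work of Damanik, Gorodetski, and Solomyak \cite{DGS} on convolutions of hyperbolic measures.

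\begin{thm}\label{thm:dos}
The set $\U$ in Theorem~\ref{thm:main} can be chosen so that, for every $\lambda_1\in\U$ and Lebesgue almost every $\lambda_2\in\U$, the absolutely continuous and singular continuous parts of $dk^2_{(\lambda_1,\lambda_2)}$ are both nonzero.
\end{thm}

In the continuum model the parameter is a number $\lambda>0$, and $\Sigma_\lambda$ is the spectrum of $-d^2/dx^2+\lambda\sum_n\omega_n\chi_{[n,n+1)}$ on $L^2(\R)$. The lemmas behind Theorem~\ref{thm:main} also give \cite[Theorem~1.6]{FTY}.

\begin{thm}\label{thm:cont}
In the continuum model, $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ has nonempty interior for all $\lambda_1,\lambda_2>0$. It is interval-Cantor mixed when $\lambda_1$ and $\lambda_2$ are large enough.
\end{thm}

\begin{rem}
We record related work and the ideas that we borrow.
\begin{enumerate}
\item Damanik, Fillman, and Gorodetski \cite{DFG21} later proved that the continuum set $\Sigma_\lambda+\Sigma_\lambda$ contains a half-line; see also \cite{FT}. They too isolate pieces of the curve of initial conditions that are close to the free curve, and then use hyperbolicity, thickness, and the Gap Lemma. We do not recover the half-line. Recent results on strong coupling \cite{DEFGM}, Fourier decay \cite{Lec}, and convolutions \cite{ARW} are not needed here.
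\item Lemma~\ref{lem:avoid} is a nonlinear form of the classical construction of a number whose multiples along a lacunary sequence stay away from the integers \cite{Kh,Pol,dM}. Handling two sequences at once is the intersection principle of Schmidt's games \cite{Sch}.
\item Parameters for which the invariant vanishes at an edge of the spectrum were found geometrically in \cite{Y13,FTY}. Lemma~\ref{lem:edge} treats this edge as a long-wavelength limit, as one does for phonons on the Fibonacci chain \cite{LP}.
\item Coding by large and small traces goes back to \cite{Cas,Suto}, and solving the invariant for one trace is a device from \cite{KKL,DEGT}. The fixed point formulation is in the spirit of the anti-integrable limit \cite{AA}.
\item The use of Harnack's inequality in Lemma~\ref{lem:trans} is familiar from the theory of holomorphic motions. The last step in the proof of Theorem~\ref{thm:dos} is the transversality method of \cite{PS,DGS}.
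\end{enumerate}
\end{rem}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:dos}, and \ref{thm:cont}}

\subsection{Background}\label{sec:back}

From now on $p>0$. Write $\varphi=1/\alpha$, $F_0=F_1=1$, and $F_{n+1}=F_n+F_{n-1}$. For a solution of $H_\lambda\psi=E\psi$, the matrix
\[
T_j=\begin{pmatrix}(E-q_j)/p_j&-p_j\\ 1/p_j&0\end{pmatrix}
\]
carries $(p_j\psi_j,\psi_{j-1})$ to $(p_{j+1}\psi_{j+1},\psi_j)$. Let $M_0$ and $M_1$ be its values for $\omega_j=0$ and $\omega_j=1$, and let $M_{n+1}=M_{n-1}M_n$. Then $M_n=T_{F_n}\cdots T_1$ for $n\ge1$, and the half-traces $x_n=\frac12\tr M_n$ satisfy
\begin{equation}\label{eq:rec}
x_{n+1}=2x_nx_{n-1}-x_{n-2}.
\end{equation}
Along any solution of \eqref{eq:rec}, the Fricke--Vogt invariant
\begin{equation}\label{eq:FV}
V=x_{n+1}^2+x_n^2+x_{n-1}^2-2x_{n+1}x_nx_{n-1}-1
\end{equation}
is independent of $n$. Equivalently, three consecutive terms $x,y,z$, taken in any order, satisfy
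\begin{equation}\label{eq:inv}
(z-xy)^2=V+(1-x^2)(1-y^2).
\end{equation}
For the operator \eqref{eq:H}, direct computation gives
\begin{equation}\label{eq:init}
\begin{gathered}
x_0=\frac E2,\qquad x_1=\frac{E-q}{2p},\qquad x_2=\frac{E(E-q)-1-p^2}{2p},\\
V=\frac{q^2+(1-p^2)^2-q(1-p^2)E}{4p^2}.
\end{gathered}
\end{equation}
(The initial conditions printed in \cite{FTY,Y13} differ from these by a rescaling of the energy and a change of parameters.) We use two standard facts.

\begin{itemize}
\item[(F1)] A real number $E$ lies in $\Sigma_\lambda$ if and only if $(x_n(E))_{n\ge0}$ is bounded. This is S\"ut\H{o}'s theorem \cite{Suto}; see \cite[Section~3.1]{Y13} for Jacobi matrices.
\item[(F2)] The probability measure $dk_\lambda$ has no atoms and its support is $\Sigma_\lambda$. In particular, $\Sigma_\lambda$ has no isolated points. The distribution function $k_\lambda(E)$ is the limiting proportion of eigenvalues $\le E$ of the truncations of $H_\lambda$ to $[1,N]$. See \cite[Chapter~5]{Tes}.
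\end{itemize}

We also need the usual escape criterion.

\begin{itemize}
\item[(F3)] If a real solution of \eqref{eq:rec} is bounded and $|x_m|\le1$, then $\min(|x_n|,|x_{n+1}|)\le1$ for all $n\ge m$.
\end{itemize}

Indeed, at the first failure we would have $|x_{n-1}|\le1<|x_n|,|x_{n+1}|$. Induction in \eqref{eq:rec} then gives $|x_{j+1}|\ge|x_jx_{j-1}|$ for all $j>n$, so the solution is unbounded.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

If $\theta_{n+1}=\theta_n+\theta_{n-1}$, then $x_n=\cos\theta_n$ solves \eqref{eq:rec} with $V=0$. This description survives for small $V$ as long as the angles avoid $\pi\Z$. Our first lemma arranges the avoidance for two operators at once.

Call a sequence of real $C^2$ functions $(\theta_n)_{n\ge0}$ on a compact interval \emph{$L$-lacunary} if
\[
|\theta_0'|\ge 1/L,\qquad |\theta_{n+1}'|\ge\tfrac54|\theta_n'|,\qquad |\theta_n''|\le L|\theta_n'|^2\qquad(n\ge0).
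\]
The last condition says that $1/|\theta_n'|$ is $L$-Lipschitz.

\begin{lem}\label{lem:avoid}
Given $L\ge1$ and $\ell>0$, there is $\delta\in(0,1)$ with the following property. For any two $L$-lacunary sequences on an interval $J_0$ of length $\ell$, there is a point of $J_0$ at which every function of both sequences is at distance at least $\delta$ from $\pi\Z$.
\end{lem}

\begin{proof}
Choose an integer $R\ge1/\ell$ with $R>4(1+\log_{5/4}(2LR))$. Put $\delta=1/(5LR^2)$ and $\ell_j=\ell R^{-j}$. We construct nested closed intervals $J_j$ of length $\ell_j$.

Suppose $J_j$ has been chosen. At step $j$ we treat those functions $f$ of the two sequences that satisfy $|f'|\le1/\ell_j$ on $J_j$ and were not treated earlier. They obey
\[
\ell_j\le 1/|f'|\le 2LR\,\ell_j\quad\text{on }J_j .
\]
For $j=0$, the upper bound follows from $1/|f'|\le L$. For $j\ge1$, it holds because $1/|f'|$ is $L$-Lipschitz and is less than $\ell_{j-1}$ somewhere on $J_{j-1}$. Since the derivatives in each sequence grow by a factor of at least $5/4$, fewer than $R/2$ functions are treated at this step.

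Each of them is monotone and varies by at most $1$ on $J_j$. So the points of $J_j$ where its distance to $\pi\Z$ is less than $\delta$ form a single, possibly empty, interval of length at most $4\delta LR\,\ell_j<\ell_{j+1}$. Cut $J_j$ into $R$ equal closed pieces. Each such interval meets at most two pieces, so some piece meets none of them. Let this piece be $J_{j+1}$.

Every function is treated at some step, so the common point of the $J_j$ has the required property.
\end{proof}

\begin{lem}\label{lem:interval}
Let $I$ be a nondegenerate compact interval, let $a\colon I\to[\frac12,1]$ be smooth with $a'>0$, and let $\rho\in[\frac32,2]$. There is $\varepsilon>0$ with the following property. Suppose that $(x_n)$ and $(\tilde x_n)$ are sequences of real functions on $I$ solving \eqref{eq:rec}, and that the first three terms of each are at $C^2$ distance less than $\varepsilon$ from
\[
\bigl(\cos a,\ \cos\rho a,\ \cos(1+\rho)a\bigr).
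\]
Let $K=\{t\in I:|x_n(t)|\le1\text{ for all }n\}$, and define $\tilde K$ likewise. Then $K+\tilde K$ contains the middle half of the interval $I+I$.
\end{lem}

\begin{proof}
Fix $L\ge1$ with $a'>1/L$ and $|a''|<L(a')^2$, and take $\delta$ from Lemma~\ref{lem:avoid} with $\ell=|I|/2$. Implied constants below depend only on these data.

\emph{The recursion in angles.} For $x=\cos u$ and $y=\cos v$, equation \eqref{eq:inv} reads
\begin{equation}\label{eq:quad}
\bigl(z-\cos(u+v)\bigr)\bigl(z-\cos(u-v)\bigr)=V .
\end{equation}
Substitute $z=\cos(u+v+g)$. At $g=0$ the left side vanishes, and its $g$-derivative is $2\sin u\sin v\sin(u+v)$. Let $D$ be the set of $(u,v)$ for which $u$, $v$, and $u+v$ are all at distance at least $\delta/2$ from $\pi\Z$. It is compact modulo $2\pi$. The implicit function theorem gives a smooth solution $g(u,v,V)$ with $g(u,v,0)=0$, for $(u,v)$ near $D$ and $|V|$ small. Multiplying by a cutoff equal to $1$ on $D$, we make $g$ smooth and $2\pi$-periodic on the whole $(u,v)$-plane.

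The invariant $V(t)$ of $(x_n(t))$ is $O(\varepsilon)$ in $C^2$, and hence so is $(u,v,t)\mapsto g(u,v,V(t))$. Define functions on all of $I$ by
\[
\theta_0=\arccos x_0,\quad \theta_1=\arccos x_1,\quad
\theta_{n+1}=\theta_n+\theta_{n-1}+g(\theta_n,\theta_{n-1},V).
\]

\emph{The angles are $L$-lacunary.} We claim that, for small $\varepsilon$,
\[
\theta_0'\ge1/L,\qquad \tfrac54\le\theta_n'/\theta_{n-1}'\le3,\qquad |\theta_n''|\le L(\theta_n')^2 .
\]
This holds for $\theta_0$ and $\theta_1$, which are $C^2$-close to $a$ and $\rho a$. If it holds up to $n$, the chain rule gives
\begin{align*}
\theta_{n+1}'&=\theta_n'+\theta_{n-1}'+O(\varepsilon)\theta_n',\\
|\theta_{n+1}''|&\le L\bigl((\theta_n')^2+(\theta_{n-1}')^2\bigr)+O(\varepsilon)(\theta_n')^2 .
\end{align*}
By the first line, $\theta_{n+1}'/\theta_n'$ is within $O(\varepsilon)$ of $[\frac43,\frac95]$, and
\[
(\theta_{n+1}')^2\ge(\theta_n')^2+(\theta_{n-1}')^2+\bigl(\tfrac23-O(\varepsilon)\bigr)(\theta_n')^2 .
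\]
Together with the second line, this closes the induction.

\emph{If every $\theta_n(t)$ is at distance at least $\delta$ from $\pi\Z$, then $t\in K$.} We show that $x_n=\cos\theta_n$ at such a point. Suppose this holds up to $n\ge1$. The pair $(u,v)=(\theta_n,\theta_{n-1})$ lies in $D$, so $\cos\theta_{n+1}$ is a root of the quadratic \eqref{eq:quad}. The two roots are $x_{n+1}$ and $x_{n-2}$, where $x_{-1}=2x_1x_0-x_2$. Now
\[
\cos\theta_{n+1}=\cos(u+v)+O(\varepsilon),\qquad x_{n-2}=\cos(u-v)+O(\varepsilon),
\]
and $|\cos(u+v)-\cos(u-v)|\ge2\sin^2\delta$. So $\cos\theta_{n+1}\ne x_{n-2}$ for small $\varepsilon$, and therefore $\cos\theta_{n+1}=x_{n+1}$.

Finally, define $\tilde\theta_n$ from $(\tilde x_n)$ in the same way. If $s$ is in the middle half of $I+I$, then $I\cap(s-I)$ contains an interval of length $\ell$. Lemma~\ref{lem:avoid}, applied there to $\theta_n(t)$ and $\tilde\theta_n(s-t)$, gives $t\in K$ with $s-t\in\tilde K$.
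\end{proof}

Next we find such triples at the parameter $\lambda_*(p)$.

\begin{lem}\label{lem:edge}
Let $0<p<1$, $\lambda=\lambda_*(p)$, and $E_*=p^\alpha+p^{-\alpha}$. There is $\kappa>0$ such that
\[
x_n\bigl(E_*-\kappa t/F_n^2\bigr)\longrightarrow\cos\sqrt t\qquad(n\to\infty),
\]
locally uniformly in $t\in\C$.
\end{lem}

\begin{proof}
Put $c=p^\alpha$. The choice of $q$ means that $E_*-q_j=c+p_j^2/c$ for both letters. Hence, at energy $E_*+\zeta$ and in the basis $(c,1)$, $(1,0)$,
\[
T_j=\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}
\begin{pmatrix}c/p_j&1/p_j\\ 0&p_j/c\end{pmatrix}.
\]
Let $b_j=p^{\{(j+1)\alpha\}}$, where braces denote the fractional part. Since $\omega_j=\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor$, we have $c/p_j=b_j/b_{j-1}$. Take $F=F_n$, $\zeta=-z/F^2$ with $z$ bounded, and $D_j=\diag(Fb_j,1/b_j)$. Then
\[
D_j^{-1}T_jD_{j-1}=\mathrm{Id}+\frac{A_j}{F}+O(F^{-2}),\qquad
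A_j=\begin{pmatrix}0&1/(cb_{j-1}^2)\\ -zb_j^2&0\end{pmatrix}.
\]
The $A_j$ are bounded. By equidistribution of $j\alpha$, their averages converge to a matrix $A=\left(\begin{smallmatrix}0&r\\-zm&0\end{smallmatrix}\right)$ with constants $r,m>0$.

Split $\{1,\dots,F\}$ into $N$ consecutive blocks of nearly equal length. As $F\to\infty$, the product over each block is $\mathrm{Id}+A/N+O(N^{-2})+o(1)$. Letting $F\to\infty$ and then $N\to\infty$, we get $D_F^{-1}M_nD_0\to e^A$, uniformly for bounded $z$. Moreover $D_0^{-1}D_F\to\mathrm{Id}$, because $F_n\alpha\to0$ modulo $1$. Thus $x_n\to\frac12\tr e^A=\cos\sqrt{rmz}$, and we take $\kappa=1/(rm)$.
\end{proof}

We turn to large $V$. Define the \emph{symbols} of a real solution of \eqref{eq:rec} by $\sigma_n=0$ if $|x_n|\le1$ and $\sigma_n=\sgn x_n$ otherwise.

\begin{lem}\label{lem:thin}
There are absolute constants $C_1>0$ and $h_0\in(0,\frac1{10})$ with the following property. Let $0<h\le h_0$, and let $(x_n)$ be real $C^1$ functions on an interval $J$ that solve \eqref{eq:rec} and satisfy
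\begin{equation}\label{eq:hyp}
|x_0|\le1<|x_1|,\qquad V\ge h^{-2},\qquad
\max\bigl(1,\,|x_0'|,\,|(\sqrt V)'|\bigr)\le2|x_2'|.
\end{equation}
If the sequences at $E,\tilde E\in J$ are bounded and have the same symbols $\sigma_0,\dots,\sigma_m$, where $m\ge2$, then
\begin{equation}\label{eq:close}
|E-\tilde E|\le4(C_1h)^{m/2-1}\le400\cdot10^{-m}.
\end{equation}
\end{lem}

\begin{proof}
Consider one bounded sequence. Put $\tau=V^{-1/2}\le h$, and let $y_n=x_n$ if $\sigma_n=0$ and $y_n=0$ otherwise. By (F3), nonzero symbols are never adjacent, so $\sigma_2=0$. Three consecutive symbols cannot all vanish, since $V>4$. If $\sigma_n\neq0$, then \eqref{eq:inv} gives
\begin{equation}\label{eq:big}
\tau x_n=\tau y_{n-1}y_{n+1}+\sigma_n\sqrt{1+\tau^2(1-y_{n-1}^2)(1-y_{n+1}^2)} .
\end{equation}
If $\sigma_n=0$ and $n\ge2$, we solve \eqref{eq:rec} for $x_n$ by dividing by a large neighbor:
\[
y_n=\frac{\tau x_{n+1}+\tau x_{n-2}}{2\tau x_{n-1}}\ \text{ if }\sigma_{n-1}\ne0,
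\qquad
y_n=\frac{\tau x_{n+2}+\tau x_{n-1}}{2\tau x_{n+1}}\ \text{ otherwise}.
\]
Substitute \eqref{eq:big} for the large terms and $x_j=y_j$ for the others. The result is
\begin{equation}\label{eq:fix}
y_n=G_n(y_{n-2},\dots,y_{n+2};\tau)\qquad(n\ge2),
\end{equation}
where we set $G_n=0$ if $\sigma_n\ne0$. The function $G_n$ is determined by $\sigma_{n-1},\sigma_n,\sigma_{n+1}$, so it belongs to a finite list. It is holomorphic for $|y_j|<2$ and small complex $\tau$. At $\tau=0$ it is constant, equal to $0$ or $\pm\frac12$. Hence, for $|y_j|\le1$ and $|\tau|\le h_0$ with $h_0$ small,
\begin{equation}\label{eq:G}
|G_n|\le\tfrac12+C|\tau|,\qquad |\partial_{y_j}G_n|\le C|\tau|,\qquad|\partial_\tau G_n|\le C,
\end{equation}
where $C$ is absolute.

Now compare $E$ and $\tilde E$, and let $\Delta_n=\max_{2\le j\le n}|y_j-\tilde y_j|\le2$. Integrating the last inequality in \eqref{eq:hyp} gives
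\[
|E-\tilde E|\le2\Delta_2,\qquad|y_0-\tilde y_0|\le2\Delta_2,\qquad|\tau-\tilde\tau|\le2h^2\Delta_2 .
\]
Also $y_1=\tilde y_1=0$. For $2\le n<m$ the two sequences have the same $G_n$, so \eqref{eq:G} yields $\Delta_n\le C_1h\,\Delta_{n+2}$ with $C_1$ absolute. Decrease $h_0$ so that $C_1h_0\le1/100$. Iterating from $n=2$ gives \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The Cantor set.} Let $0<p<h_0$ and $q>10$. On $J=[-2,0]$, the formulas \eqref{eq:init} show that $|x_1|$, $|x_2'|$, and $\sqrt V$ are at least $q/(2p)$, while $|(\sqrt V)'|\le1/(4p)$. So \eqref{eq:hyp} holds with $h=p$. By (F1) and Lemma~\ref{lem:thin}, for every $m\ge2$ the set $\Sigma_\lambda\cap J$ is covered by $3^m$ intervals of length $400\cdot10^{-m}$. For two such parameters, the set
\[
Z=(\Sigma_{\lambda_1}\cap J)+(\Sigma_{\lambda_2}\cap J)
\]
is covered by $9^m$ intervals of length $800\cdot10^{-m}$. It therefore has measure zero.

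We have $\min\Sigma_\lambda\ge-2$, because $0<p_n\le1$ and $q_n\ge0$. We have $\min\Sigma_\lambda<0$, because $H_\lambda$ has a zero diagonal entry in a nonzero row. Hence $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ coincides with $Z$ near its minimum. Choose a point outside this sum and slightly above its minimum. The part of the sum below that point is nonempty, compact, and of measure zero, and it has no isolated points by (F2). It is a Cantor set.

\emph{The interval.} For small $p_*$, the point $\lambda_*(p_*)$ satisfies $p<h_0$ and $q>10$. Take $E_*$ and $\kappa$ from Lemma~\ref{lem:edge} for this point, and put
\[
e(t)=E_*-\kappa t/F_n^2,\qquad t\in I=[\tfrac14,1].
\]
Since $F_{n+j}/F_n\to\varphi^j$, that lemma and Cauchy's estimates give
\[
(x_n,x_{n+1},x_{n+2})\circ e\longrightarrow
\bigl(\cos\sqrt t,\ \cos\varphi\sqrt t,\ \cos(1+\varphi)\sqrt t\bigr)\quad\text{in }C^2(I).
\]
Fix $n$ so large that the distance is less than the $\varepsilon$ of Lemma~\ref{lem:interval} for $a(t)=\sqrt t$ and $\rho=\varphi$. With $n$ and $e$ fixed, this remains true for all $\lambda$ in an open rectangle $\U\subset\{0<p<h_0,\ q>10\}$ around $\lambda_*(p_*)$. For $\lambda_1,\lambda_2\in\U$, (F1) gives $e(K)\subset\Sigma_{\lambda_1}$ and $e(\tilde K)\subset\Sigma_{\lambda_2}$. Since $e$ is affine and $K+\tilde K$ contains an interval, so does $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$.
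\end{proof}

\subsection{Proof of Theorem \ref{thm:dos}}

We convolve pieces from opposite ends of the two spectra. Near $E_*$, the measure $dk_{\lambda_1}$ has dimension as close to $1$ as we wish. It is then enough to pair it with the thin piece of $dk_{\lambda_2}$ at negative energies, whose dependence on the parameter is controlled by \eqref{eq:fix}. We begin by relating the traces to $k_\lambda$.

\begin{lem}\label{lem:rot}
There are continuous functions $\vartheta_n\colon\R\to\R$ with $\cos\vartheta_n=x_n$ where $|x_n|\le1$ and $\cos\vartheta_n=\sgn x_n$ elsewhere, such that $e_n=\vartheta_n-\pi F_n(1-k_\lambda)$ has the following properties, with $C$ absolute.
\begin{enumerate}
\item $|e_n|\le C$. Consequently, if $x_n$ oscillates by less than $2$ on an interval $J$, then $dk_\lambda(J)=O(1/F_n)$.
\item If $\delta>0$ is small and $|V(E)|\le\delta^4$, then $\limsup_n|e_n(E)|\le C\delta$.
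\end{enumerate}
\end{lem}

\begin{proof}
A matrix $A\in\mathrm{SL}(2,\R)$ acts on the arguments of nonzero vectors. A lift of this action to $\R$ has a translation number $\rot A$. We recall that $\rot$ is continuous and conjugation invariant, that $\rot A^{-1}=-\rot A$, that $\rot A$ is within $\pi$ of the displacement of any point, and that
\[
|\rot AB-\rot A-\rot B|\le\pi;
\]
see \cite[Section~2.3.3]{Cal}. If $|\tr A|\le2$, then $\cos\rot A=\frac12\tr A$. Otherwise $\cos\rot A=\sgn\tr A$.

Lift $M_0$ and $M_1$ so that $\pi/2\mapsto\pi$, lift the other $M_n$ by their recursion, and put $\vartheta_n=\rot M_n$. Up to a bounded error, $\vartheta_n/\pi$ counts the sign changes on $[1,F_n]$ of the solution with $\psi_0=0$. By Sturm oscillation theory \cite[Chapter~4]{Tes}, these count the eigenvalues above $E$ of the truncated operator. So $e_n=o(F_n)$ by (F2).

Put
\[
d_n=e_{n+1}-e_n-e_{n-1}=\vartheta_{n+1}-\vartheta_n-\vartheta_{n-1},\qquad d=\sup_n|d_n|\le\pi .
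\]
The numbers $a_n=e_n+\alpha e_{n-1}$ satisfy $a_{n+1}=\varphi a_n+d_n$ and $a_n=o(\varphi^n)$. Hence $a_n=-\sum_{j\ge0}\alpha^{j+1}d_{n+j}$, so $|e_n|\le\alpha|e_{n-1}|+2d$. As $|e_0|\le\pi$, we obtain $|e_n|\le\pi\alpha^n+6d$. This proves (1), since $\vartheta_n$ oscillates by at most $2\pi$ on an interval where $x_n$ oscillates by less than $2$.

For (2) it suffices to show that $d_n=O(\delta)$. The lifts $M_{n-1}$, $M_n$, $M_{n+1}^{-1}$ have product equal to the identity, and their translation numbers add up to $-d_n$.

Suppose that one of the three, say $A$, has $|\sin\rot A|\ge\delta$, and let $B$ be the next one in cyclic order. Conjugate so that $A$ is a rotation. Then \eqref{eq:inv}, applied to the half-traces of $A$, $B$, and $AB$, becomes
\[
4V=\bigl(\|B\|_{\mathrm{HS}}^2-2\bigr)\sin^2\rot A .
\]
So the singular values of $B$ are $1+O(\delta)$, and its lift is within $O(\delta)$ of a translation. Thus $d_n=\rot AB-\rot A-\rot B=O(\delta)$.

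Otherwise, all three translation numbers are within $O(\delta)$ of $\pi\Z$, and all three half-traces have square greater than $1-\delta^2$. By \eqref{eq:FV}, the product of the half-traces is then positive. So $d_n$ is within $O(\delta)$ of an even multiple of $\pi$, and $|d_n|\le\pi$ forces $d_n=O(\delta)$.
\end{proof}

\begin{lem}\label{lem:dim}
For every $\varepsilon>0$ there is $v_0>0$ such that, for every $\lambda$ and $dk_\lambda$-almost every $E$ with $|V(E)|<v_0$,
\[
\sup_{r>0}\ r^{\varepsilon-1}\,dk_\lambda([E-r,E+r])<\infty .
\]
\end{lem}

\begin{proof}
Let $v_0=\delta^6$, with $\delta$ small in terms of $\varepsilon$. Call $j$ \emph{good} if $1-x_j(E)^2\ge\delta^2$, and \emph{bad} otherwise. The function $k_\lambda$ sends $dk_\lambda$ to Lebesgue measure on $[0,1]$. By Weyl's theorem \cite{Weyl}, $(F_ju)$ is equidistributed modulo $1$ for almost every $u$. So Lemma~\ref{lem:rot}(2) shows that the bad indices have upper density $O(\delta)$ for almost every $E$ in question. Fix such an $E\in\Sigma_\lambda$ and a good index $n_0$. By (F3) and \eqref{eq:inv}, $|x_j(E)|\le3$ for $j\ge n_0$.

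Fix $r_0>0$ such that $|V|<\delta^6$ on $[E-r_0,E+r_0]$. Let $r_n\le r_0$ be maximal such that $|x_j-x_j(E)|\le\delta^2/4$ on $J_n=[E-r_n,E+r_n]$ for all $j\le n$. At any point of $J_n$, put
\[
D_j=\max\bigl(\delta^{-4}|V'|,\,|x_0'|,\dots,|x_j'|\bigr).
\]
Differentiating \eqref{eq:rec} gives the crude bound $D_{j+1}\le17D_j$ for $n_0<j<n$.

For good $j\le n$ we have $S_j=(1-x_j^2)^{1/2}\ge\delta/2$, and we put $u_j=|x_j'|/S_j+\delta^{-4}|V'|$. Suppose that $j-1$, $j$, $j+1$ are good and at most $n$, and differentiate \eqref{eq:FV}. By \eqref{eq:inv}, the coefficient of $x_{j+1}'$ has modulus $2S_jS_{j-1}(1+O(\delta^2))$, and similarly for the other two terms. Dividing by $2S_{j+1}S_jS_{j-1}$ gives
\[
u_{j+1}\le(1+\delta)(u_j+u_{j-1}).
\]
So along a run $i,\dots,j$ of good indices in $(n_0,n]$, we have $D_j\le(C/\delta)\bigl((1+\delta)\varphi\bigr)^{j-i}D_i$ with $C$ absolute.

Let $b$ be the number of bad indices up to $n$. There are at most $b+1$ maximal runs, and we use the crude bound between them. Enlarging $C$, we get
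\[
D_n\le D_{n_0+1}\bigl((1+\delta)\varphi\bigr)^n(C/\delta)^{b+1}\le C_E\,\varphi^{(1+\varepsilon)n}\quad\text{on }J_n .
\]
Here we used $b=O(\delta n)$ for large $n$ and the smallness of $\delta\log(1/\delta)$. Maximality of $r_n$ now gives $r_n\ge c_E\varphi^{-(1+\varepsilon)n}$ with $c_E>0$, while $dk_\lambda(J_n)=O(\varphi^{-n})$ by Lemma~\ref{lem:rot}(1). The lemma follows because $1/(1+\varepsilon)>1-\varepsilon$.
\end{proof}

Let $Q=(0,1-\alpha)$, and for $u\in Q$ put
\[
E_\lambda(u)=\min\{E:k_\lambda(E)=u\}\in\Sigma_\lambda .
\]
The sites with $\omega_n=0$ have density $1-\alpha$, and no two are adjacent. So the quadratic form of $H_\lambda$ vanishes on vectors supported there. The min-max principle gives $k_\lambda(0)\ge1-\alpha$, and hence $E_\lambda(u)\le0$. It also gives $|E_\lambda(u)-E_{\lambda'}(u)|\le\|H_\lambda-H_{\lambda'}\|$.

\begin{lem}\label{lem:trans}
There are absolute constants $c_0,C>0$ with the following property. Let $0<p<h_0$ and $q>10$, put $\Lambda=5q/p$ and $\gamma=\log\varphi/\log\Lambda$, and assume $p\log\Lambda<c_0$. For distinct $u,v\in Q$, the difference $\Phi=E_\lambda(u)-E_\lambda(v)$ is analytic in $p$ and satisfies
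\[
|u-v|\le C|\Phi|^\gamma,\qquad |\partial_p\Phi|\ge|\Phi| .
\]
\end{lem}

\begin{proof}
For $E\in\Sigma_\lambda\cap[-2,0]$, (F3), \eqref{eq:inv}, and \eqref{eq:init} give $|x_n(E)|\le1+\sqrt{V+1}\le q/p-1$. If $\tilde E$ is real and $|\tilde E-E|<\Lambda^{-n}$, induction in \eqref{eq:rec} then gives
\begin{equation}\label{eq:lip}
|x_j(\tilde E)-x_j(E)|\le\Lambda^j|\tilde E-E|<1\qquad(j\le n).
\end{equation}
By Lemma~\ref{lem:rot}(1), it follows that $|k_\lambda(\tilde E)-k_\lambda(E)|=O(\varphi^{-n})$. This proves the first inequality.

Now fix $q$, and write $E_p$ for $E_\lambda$. By \eqref{eq:big}, the modulus of $x_n(E_p(u))$ is never in $(1,2]$. So, by continuity, the symbols $\sigma_n(u)$ of this sequence do not depend on $p\in(0,h_0)$. Solving \eqref{eq:init} gives
\begin{gather*}
E=\frac{q-\sqrt{q^2+4(1+p^2+2py_2)}}2,\qquad y_0=\frac E2,\qquad y_1=0,\\
\tau=\frac{2p}{\sqrt{q^2+(1-p^2)^2-q(1-p^2)E}} .
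\end{gather*}
These expressions are holomorphic for complex $|y_2|<2$ and $|p|<p_0$, where $p_0\le h_0$ is a small absolute constant. Uniformly in $q>10$, we have $|E|\le\frac12$ and $|\tau|\le|p|$, and the $y_2$-derivatives of $E$ and $\tau$ are $O(|p|)$.

Insert them into \eqref{eq:fix}, with the symbols $\sigma_n(u)$. By \eqref{eq:G}, if $p_0$ is small, the right side is a $\frac12$-contraction of the closed unit ball of complex sequences $(y_n)_{n\ge2}$ in $\ell^\infty$. Its fixed point is a uniform limit of iterates, so it is holomorphic in $p$. For real $p>0$, the fixed point is the sequence belonging to $E_p(u)$. Thus $E_p(u)$ extends holomorphically to $|p|<p_0$, and $|\Phi|\le1$ there.

By the identity theorem, \eqref{eq:big} and the relations $x_n=y_n$ for $\sigma_n=0$ persist for $0<|p|<p_0$. Hence $\sigma_n(u)$ is the integer nearest to $\tau x_n$. Since $\tau$ and $x_n$ are functions of $E$ and $p$, the number $E_p(u)$ determines all the symbols. The symbol sequences of $u$ and $v$ differ, by \eqref{eq:close} at a real $p$. We conclude that $\Phi$ has no zeros in $0<|p|<p_0$.

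The formula for $E$ shows that $\Phi(0)=0$. Let $N\ge1$ be the order of this zero, and let $m+1$ be the first index at which the symbols differ. Then \eqref{eq:close} with $h=p$ gives $N\ge m/2-1$, so $m+1\le5N$. For real $p\in(0,p_0)$, the two values of $x_{m+1}$ differ by more than $1$, so \eqref{eq:lip} gives $|\Phi|\ge\Lambda^{-5N}$.

By the Schwarz lemma, $w=N\log|p/p_0|-\log|\Phi|$ is a nonnegative harmonic function on $|p|<p_0$. For $0<p\le p_0/2$, Harnack's inequality gives $|\nabla w|\le4w/p_0\le20N(\log\Lambda)/p_0$. Taking $c_0=p_0/40$, we obtain
\[
\partial_p\log|\Phi|\ge N\Bigl(\frac1p-\frac{20\log\Lambda}{p_0}\Bigr)\ge\frac N{2p}\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dos}]
The measure $dk_{\lambda_1}*dk_{\lambda_2}$ has no atoms, and its support has Lebesgue measure zero near its minimum. So its singular continuous part is nonzero.

For small $p_*$, the point $\lambda_*(p_*)$ satisfies the hypotheses of Lemma~\ref{lem:trans}. Fix $\varepsilon>0$ with $2\varepsilon<\gamma$ at this point, and take $v_0$ from Lemma~\ref{lem:dim} for $\varepsilon/2$. By \eqref{eq:init}, $V(E_*)=0$ at this point. In the proof of Theorem~\ref{thm:main}, take $n$ so large and the rectangle $\U$ so small that throughout $\U$ Lemma~\ref{lem:trans} applies, $\gamma>2\varepsilon$, and $|V|<v_0$ on $e(I)$.

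Fix $\lambda_1\in\U$. Since $e(I)$ meets $\Sigma_{\lambda_1}$, the open set $\{|V|<v_0\}$ has positive $dk_{\lambda_1}$ measure. Let $\eta$ be the restriction of $dk_{\lambda_1}$ to a subset of positive measure on which the supremum in Lemma~\ref{lem:dim} is bounded. Then $\eta([x-r,x+r])\le Cr^{1-\varepsilon/2}$ for $\eta$-almost every $x$ and all $r>0$, and so
\begin{equation}\label{eq:energy}
\iint|x-y|^{\varepsilon-1}\,d\eta(x)\,d\eta(y)<\infty .
\end{equation}
Let $\nu_\lambda\le dk_\lambda$ be the image of Lebesgue measure on $Q$ under $E_\lambda$. The measure $\mu_\lambda=\eta*\nu_\lambda$ is nonzero and is dominated by $dk_{\lambda_1}*dk_\lambda$. It remains to show that it is absolutely continuous for almost every $\lambda\in\U$.

By Lemma~\ref{lem:trans}, $|\partial_p\Phi|\ge|\Phi|\ge c|u-v|^{1/2}|\Phi|^{1-\varepsilon}$ on $\U$, with $c>0$. For each fixed $q$ we may therefore change variables from $p$ to $s=\Phi$. This gives
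\begin{align*}
\Leb\{\lambda\in\U:|x-y+\Phi|\le r\}
&\le C|u-v|^{-1/2}\int_{|x-y+s|\le r}|s|^{\varepsilon-1}\,ds\\
&\le C'r\,|u-v|^{-1/2}|x-y|^{\varepsilon-1}.
\end{align*}
(For the last step, consider $|x-y|\ge2r$ and $|x-y|<2r$ separately.) Integrate over $u,v\in Q$, and over $x,y$ with respect to $\eta$. By \eqref{eq:energy},
\[
\int_\U\int\frac{\mu_\lambda([z-r,z+r])}{r}\,d\mu_\lambda(z)\,d\lambda\le C''\qquad(r>0).
\]
By Fatou's lemma, for almost every $\lambda\in\U$ the lower density of $\mu_\lambda$ is finite $\mu_\lambda$-almost everywhere. A measure with this property is absolutely continuous \cite[Theorem~2.12]{Mat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

In the continuum model the half-traces again satisfy \eqref{eq:rec}. Statement (F1) holds, and $\Sigma_\lambda$ has no isolated points \cite[Proposition~6.3 and Corollary~5.5]{DFG14}. With the entire function $s(E)=\sin\sqrt E/\sqrt E$, the initial conditions and the invariant are
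\begin{gather*}
x_0=\cos\sqrt E,\qquad x_1=\cos\sqrt{E-\lambda},\qquad
x_2=x_0x_1-\bigl(E-\tfrac\lambda2\bigr)s(E)s(E-\lambda),\\
V=W^2,\qquad W=\tfrac\lambda2\,s(E)s(E-\lambda).
\end{gather*}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Fix $\lambda>0$ and put $E=4\pi^2n^2+4\pi nt$. Both $\sqrt E$ and $\sqrt{E-\lambda}$ equal $2\pi n+t+O(1/n)$. So, as $n\to\infty$,
\[
(x_1,x_2,x_3)\longrightarrow(\cos t,\cos2t,\cos3t)
\]
locally uniformly in $t\in\C$, and hence in $C^2[\frac12,1]$. Take one large $n$ for both $\lambda_1$ and $\lambda_2$. Lemma~\ref{lem:interval}, with $a(t)=t$ and $\rho=2$, shows that $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ contains an interval.

Now let $\lambda\to\infty$, and put $A=\frac12\sqrt\lambda\sinh\sqrt\lambda$. Both $x_2/A$ and $W/A$ tend to $s$ locally uniformly on $\C$. The only zero of $s$ in $[0,16]$ is the simple zero $\pi^2$. So for large $\lambda$ the set $J=\{E\in[0,16]:|x_2|\le1\}$ is an interval shrinking to $\pi^2$, on which $x_2'/A$ and $W'/A$ tend to $s'(\pi^2)\ne0$. On $[0,16]$ we have $|x_0|\le1$ and $x_1\to\infty$ uniformly. Hence $\Sigma_\lambda\cap[0,16]\subset J$ by (F3), and $V\to\infty$ on $J$ by \eqref{eq:inv}. Thus \eqref{eq:hyp} holds on $J$ with $h=h_0$ for all large $\lambda$.

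Finally, $0\le\min\Sigma_\lambda\le\pi^2<16$, as one sees by testing the quadratic form with $\sin\pi x$ on one cell where the potential vanishes. The covering argument in the proof of Theorem~\ref{thm:main} now shows that the lowest part of $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ is a Cantor set.
\end{proof}

\end{document}
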